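\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\re}{Re}

\title[A Companion of Bounded Quantifier Complexity]{The theory of tracial von Neumann algebras has a companion of bounded quantifier complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

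\begin{abstract}
Goldbring, Hart and Sinclair proved that the theory of tracial von Neumann algebras has no model companion. We show that it comes very close to having one. Every separable tracial von Neumann algebra embeds in a II$_1$ factor in which all formulas are uniform limits of $\exists\forall\exists\forall$-formulas, and of $\exists\forall$-formulas once a single element is named. The factor becomes model-complete when this element and one fixed universal formula are added to the language. It has property Gamma, and for such factors no choice of parameters lowers $\exists\forall$ to $\exists$.
\end{abstract}
\maketitle

\section{Introduction}

Let $T_0$ be the theory of tracial von Neumann algebras. A \emph{companion} of $T_0$ is a theory $T\supseteq T_0$ such that every model of $T_0$ embeds in a model of $T$. Goldbring, Hart and Sinclair \cite{GHS} proved that no companion of $T_0$ is model-complete. Equivalently, modulo any companion, some formula is not a uniform limit of existential formulas. In this paper we ask how far this extends: does every companion of $T_0$ need arbitrarily many alternations of quantifiers?

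The later literature points in that direction. The theory of the hyperfinite II$_1$ factor is not model-complete \cite{FGHS}. Farah \cite{Farah} proved that no II$_1$ factor has quantifier elimination, and conjectured that none is model-complete. Farah, Jekel and Pi \cite{FJP} confirmed this for all $M$ such that $M_2(M)$ embeds in an ultrapower of $M$, and Arulseelan \cite{Arul} carried their argument over to III$_1$ factors. As far as we know, there was no example of a II$_1$ factor whose formulas reduce to any fixed number of alternations.

We show that the answer is nevertheless negative. Every separable tracial von Neumann algebra embeds in a separable II$_1$ factor $M$, with an element $c$, such that
\begin{itemize}
\item every formula is a uniform limit of $\exists\forall$-formulas with parameter $c$;
\item every formula is a uniform limit of $\exists\forall\exists\forall$-formulas without parameters.
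\end{itemize}
These are Theorem \ref{main} and Corollary \ref{free}. Starting from a locally universal factor, we get a companion of $T_0$. The only universal quantifier needed in the first statement is the one in the formula $\Delta$ of \eqref{Delta}, which tests membership in a relative bicommutant. Formulas of this kind are the obstruction used in \cite{FJP}, and in $(M,c)$ they are the only obstruction. The first statement is optimal among factors with property Gamma, such as $M$ (Proposition \ref{sharp}). We do not settle Farah's conjecture.

Here is the idea. Whenever a tuple $x$ satisfies $\varphi(x)\le 0$, we adjoin some unitaries which record this fact. We call them a certificate for $x$. The difficulty is that $\varphi$ may itself speak about certificates. We therefore allow false certificates too, provided they are missing on a projection of some small trace depending on $\varphi$. The formula $\varphi$ is too coarse to notice so small a corner, so its value hardly depends on which certificates are complete. A formula with a larger Lipschitz constant does notice, and it needs only two blocks of quantifiers.

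Several tools come from elsewhere. The definability of relative commutants from spectral gap is studied in \cite{Gold}. Iterated amalgamated free products were used to impose commutation relations in \cite{CIKE}, and we control commutants in such products by the methods of \cite{IPP}. The construction of $M$ is a form of Robinson's forcing \cite{Rob}, and Lemma \ref{compare} plays the role of the retagging lemma in Steel's forcing \cite{Steel}.

Throughout, $\la$ is the language of tracial von Neumann algebras \cite{FHS2}, and variables range over the operator norm unit ball. We read $\exists$ as a block of infima and $\forall$ as a block of suprema. We write $A\vee B$ for the von Neumann algebra generated by $A$ and $B$, and $E_B$ for the trace-preserving conditional expectation onto $B$. Corners carry their normalized trace $\tau$. Let $\Lambda=\SL(3,\Z)$, an icc group with property (T), and let $\lambda_1,\dots,\lambda_6$ be its elementary generators. Fix $\kappa$ such that, in every unitary representation of $\Lambda$, each vector $\xi$ is within $\kappa\sum_i\|\lambda_i\xi-\xi\|$ of an invariant vector. Put
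\begin{equation}\label{Delta}
\Delta(x;z_1,\dots,z_6)=\sup_q\Big(\|[x,q]\|_2-2\kappa\sum_{i=1}^6\|[z_i,q]\|_2\Big).
\end{equation}

\section{Certificates and Frames}

We begin by fixing some data. Call a formula \emph{normal} if it consists of strictly alternating blocks of quantifiers followed by a $[-1,1]$-valued Lipschitz function of the traces of finitely many $*$-monomials. Prenex formulas are dense among all formulas \cite[Section 6]{BBHU}. We can therefore fix normal formulas $\varphi_1,\varphi_2,\dots$, each beginning with $\sup$, such that every $[-1,1]$-valued formula is the uniform limit of a subsequence. Let $k_j\geq1$ be the number of free variables of $\varphi_j$, dummy variables being allowed.

For $u=(u_1,\dots,u_{4k_j})$, let $V_j(u)$ be the $k_j$-tuple whose $r$th entry is
\[
\tfrac12\big(u_{4r-3}u_{4r-2}u_{4r-3}^*u_{4r-2}^*+u_{4r-1}u_{4r}u_{4r-1}^*u_{4r}^*\big).
\]
In a II$_1$ factor, the values of $V_j$ on unitaries are $\|\cdot\|_2$-dense among the $k_j$-tuples of contractions. Indeed, a contraction is the average of two unitaries, a unitary is close to a unitary of determinant one in a matrix subalgebra, and the latter is a commutator. Let $J_j=\{1,\dots,4k_j\}\times\{1,2,3,4\}$. For $v=(v_i)_{i\in J_j}$ put
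\[
W_j(v)=V_j(u),\qquad\text{where } u_r=v_{r,1}v_{r,2}v_{r,3}v_{r,4}.
\]
Multiplying the $v_i$ by scalars of modulus one does not change $W_j(v)$. Let $\Sigma_j$ consist of $J_j$ together with the triples $(i,i',0)$ and $(i,i',1)$ for distinct $i,i'\in J_j$. We also apply $W_j$ to tuples indexed by $\Sigma_j$, ignoring the extra entries.

A \emph{name of type $j$} is a pair $\nu=(j,n)$ with $n\in\mathbb N$. Let $I$ consist of the pairs $(\nu,\sigma)$, where $\nu$ has some type $j$ and $\sigma\in\Sigma_j$, and of further symbols $[j,s]$ for $j\geq 1$ and $0\le s\le d_j:=6|\Sigma_j|$. Take a copy $\Lambda_l$ of $\Lambda$ for each $l\in I$ and an infinite cyclic group $\langle h\rangle$, and set
\[
G=\langle h\rangle*\mathop{\ast}_{l\in I}\Lambda_l,\qquad K=L(G),\qquad P_l=L(\Lambda_l).
\]
For $\nu$ of type $j$, list the elementary generators of the groups $\Lambda_{\nu,\sigma}$, $\sigma\in\Sigma_j$, as $g_{\nu,1},\dots,g_{\nu,d_j}$, in an order depending only on $j$. Put
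\[
g_{\nu,0}=g_{\nu,1}h\,g_{\nu,2}h\cdots g_{\nu,d_j}h.
\]
For $0\le s\le d_j$, let $S_{j,s}$ be the subgroup generated by $\Lambda_{[j,s]}$ and all $g_{\nu,s}$ with $\nu$ of type $j$. These subgroups will be used to quantify over names.

\begin{lemma}\label{names}
Each $S_{j,s}$ is the free product of $\Lambda_{[j,s]}$ and a free group. Let $d=d_j$ and $0<\eta<1$. If $y_s\in L(S_{j,s})$, $1\le s\le d$, are contractions with
\[
\|E_{L(S_{j,0})}(y_1h\cdots y_dh)\|_2^2\geq1-\eta,
\]
then there are a name $\nu$ of type $j$ and scalars $\zeta_s$ of modulus one such that $\|y_s-\zeta_sg_{\nu,s}\|_2^2\le2\eta$ for all $s$.
\end{lemma}

\begin{proof}
For fixed $s\ge1$, the $g_{\nu,s}$ have infinite order and lie in distinct free factors of $G$. When a reduced word in the $g_{\nu,0}$ is reduced in $G$, each of its letters loses at most one of its $d$ occurrences of $h^{\pm1}$. So the $g_{\nu,0}$ are free as well, and the first assertion follows.

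Let $G_1$ be generated by the $\Lambda_l$ with $l\neq[j,0]$. The elements $a_1h\cdots a_dh$ with $a_s\in G_1$ are pairwise distinct. If one of them lies in $S_{j,0}$, it is a word in the $g_{\nu,0}$, as one sees by killing $\Lambda_{[j,0]}$. Counting occurrences of $h$ shows that it equals some $g_{\nu,0}$. With $t_{\nu,s}=|\tau(y_sg_{\nu,s}^*)|^2$ and $t_\nu=\prod_st_{\nu,s}$, the hypothesis thus reads $\sum_\nu t_\nu\geq1-\eta$. Since $\sum_\nu t_\nu^{1/d}\le \frac1d\sum_{\nu,s}t_{\nu,s}\le1$, some $\nu$ has $t_\nu^{1-1/d}\geq1-\eta$. Then $|\tau(y_sg_{\nu,s}^*)|\geq1-\eta$ for all $s$.
\end{proof}

Let $F$ be a von Neumann algebra with a faithful normal finite trace $\Tr$, not necessarily normalized. Let $f\in F$ be a nonzero projection, $B\subseteq fFf$ a von Neumann subalgebra with unit $f$, and $Q\supseteq B$ a tracial von Neumann algebra. To \emph{attach $Q$ along $B$} is to pass to
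\[
F'=F*_{B\oplus\C(1-f)}\big(Q\oplus\C(1-f)\big).
\]
Then $fF'f=fFf*_BQ$. Writing $Q^\circ=L^2(Q)\ominus L^2(B)$ and $F^\circ=L^2(fFf)\ominus L^2(B)$, the space $L^2(F')\ominus L^2(F)$ is the direct sum of the bimodules
\begin{equation}\label{words}
L^2(Ff)\otimes_BQ^\circ\otimes_BF^\circ\otimes_B\cdots\otimes_BF^\circ\otimes_BQ^\circ\otimes_BL^2(fF).
\end{equation}

Suppose now that $K\subseteq F$ unitally and that $f$ commutes with $K$. When working in $fFf$ we identify $K$ with $Kf$. Let $l\neq l'$, and let $m\in fFf$ be a Haar unitary free from $P_l\vee P_{l'}$. Then $B=P_l\vee P_{l'}\vee m$ is the group algebra of $\Lambda_l*\Lambda_{l'}*\langle m\rangle$. This group embeds, by $m\mapsto ab$, in
\[
H=(\Lambda_l\times\langle a\rangle)*(\Lambda_{l'}\times\langle b\rangle),
\]
where $a$ and $b$ have infinite order. Indeed, $H$ is its HNN extension in which $a$ centralizes $\Lambda_l$ and conjugates $\Lambda_{l'}$ as $m$ does. To \emph{split $m$ at $(l,l')$} is to attach $L(H)$ along $B$. Afterwards $m=ab$, where $a$ commutes with $P_l$ and $b$ commutes with $P_{l'}$.

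\begin{lemma}\label{split}
In this situation, let $A\subseteq fFf$ be a von Neumann subalgebra such that $E_{P_l\vee P_{l'}}(A)=\C$ and $m$ is free from $A\vee P_l\vee P_{l'}$. Then $A$, $a$, $b$ are free, and $E_{fFf}$ maps both $A\vee a$ and $A\vee b$ onto $A$.
\end{lemma}

\begin{proof}
By freeness, $E_B$ maps $A\vee m$ onto $L\langle m\rangle$. It also maps $L\langle a,b\rangle$ onto $L\langle m\rangle$, because the retraction $H\to\langle a,b\rangle$ sends $\Lambda_l*\Lambda_{l'}*\langle m\rangle$ onto $\langle m\rangle$. Hence $A\vee m$ and $L\langle a,b\rangle$ are free with amalgamation over $L\langle m\rangle$, and on the algebra they generate $E_{fFf}$ agrees with $E_{A\vee m}$. This algebra is $A*L\langle m\rangle*L\langle a\rangle=A*L\langle m\rangle*L\langle b\rangle$, which gives both claims.
\end{proof}

Suppose in addition that $f$ belongs to a finite-dimensional abelian unital subalgebra $Z\subseteq K'\cap F$. Since $K$ is a factor, $Z\vee K=Z\otimes K$ with the product trace. Let $\nu$ be a name of type $j$ and let $u$ be a $4k_j$-tuple of unitaries of $fFf$. Enlarge $F$ in three steps.
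\begin{enumerate}
\item Attach a free group algebra, with generators $m_1,\dots,m_{4k_j}$, along $\C f$.
\item For each $r$, split $m_r=v_{r,1}v_{r,2}$ and $m_r^*u_r=v_{r,3}v_{r,4}$.
\item For all distinct $i,i'\in J_j$, split $v_ihv_{i'}=v_{i,i',0}v_{i,i',1}$.
\end{enumerate}
In each splitting the index used for $v_\sigma$ is $(\nu,\sigma)$, so that $v_\sigma$ commutes with $P_{\nu,\sigma}$. We call $v=(v_\sigma)_{\sigma\in\Sigma_j}$ a \emph{certificate} with \emph{name} $\nu$, \emph{support} $f$ and \emph{content} $W_j(v)=V_j(u)$.

\begin{lemma}\label{freeness}
These splittings are defined. For $i\neq i'$, the algebra $Zf\vee h$ and the Haar unitaries $v_i$, $v_{i'}$, $v_{i,i',0}$ are free.
\end{lemma}

\begin{proof}
Both $m_r$ and $m_r^*u_r$ are Haar unitaries free from $fFf$, so step (2) is defined. Let $D$ be the corner under $f$ after step (1). The corner after step (2) is the free product over $D$ of the algebras produced by the separate splittings. Let $A$ be generated by $Zf$, $h$ and the $P_{\nu,\sigma}$ with $\sigma\notin J_j$. Lemma \ref{split} applies to $A$ in each of these splittings. Therefore $A$, $v_i$, $v_{i'}$ are free if $v_i$ and $v_{i'}$ come from the same splitting. If they do not, then $A\vee v_i$ and $A\vee v_{i'}$ are free over $A$, since $E_D$ maps both onto $A$, and the same conclusion holds.

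In particular $v_ihv_{i'}$ is a Haar unitary free from $A\vee v_i$, so step (3) is defined. Applying Lemma \ref{split} to the subalgebra $Zf\vee h\vee v_i$, we find that $Zf\vee h$, $v_i$, $v_{i,i',0}$, $v_{i,i',1}$ are free. The last of these may be replaced by $v_{i'}=h^*v_i^*v_{i,i',0}v_{i,i',1}$.
\end{proof}

\begin{df}\label{frame}
A \emph{frame} is an algebra $(F,\Tr)$, with subalgebras $K$ and $Z$ as above and a finite list of certificates, obtained from $F=K$, $Z=\C$ by finitely many of the following operations:
\begin{enumerate}
\item[(a)] rescaling the trace, or taking the direct sum of two frames, with $K$ embedded diagonally, $Z=Z_1\oplus Z_2$, and the certificates of both summands;
\item[(b)] attaching a separable tracial von Neumann algebra along $\C f$;
\item[(c)] attaching $L(S_{j,s})\bar\otimes L(\Z)$ along $L(S_{j,s})f$;
\item[(d)] adding a certificate with support $f$ whose name has not been used.
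\end{enumerate}
In (b)--(d), $f$ is a nonzero projection of $Z$, and $Z$ does not change.
\end{df}

Because of direct sums, several certificates in a frame may have the same name. Their supports are then orthogonal.

\begin{prop}\label{commutant}
Let $F$ be a frame.
\begin{enumerate}
\item $P_{[j,s]}'\cap F$ commutes with $L(S_{j,s})$.
\item $P_{\nu,\sigma}'\cap F$ is generated by $Z$ and the entries $v_\sigma$ of the certificates named $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $P$-$B$ bimodule $\HH$, let $\Fin({}_P\HH_B)$ be the closed span of its sub-bimodules of finite right dimension, as in Popa's intertwining theory \cite{Popa}. This operation commutes with direct sums. We use two facts.

First, if $\Fin(\HH)=0$, then $\Fin(\HH\otimes_B\HH')=0$ for every bimodule $\HH'$. This follows by associativity from the criterion that $\Fin(\HH)\ne0$ if and only if $\HH\otimes_B\HH'$ has a nonzero $P$-central vector for some $B$-$P$ bimodule $\HH'$. For one direction of the criterion take $\HH'=\overline\HH$. For the other, a central vector gives a normal $P$-central functional on the semifinite commutant of the right action on $\HH$. The density of this functional has a nonzero spectral projection of finite trace, which commutes with $P$.

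Second, suppose that $P$ is a II$_1$ factor with property (T), that $B=B_1*\dots*B_n$, and that $\Fin({}_P\HH_B)\neq0$. Then $\Fin({}_P\HH_{B_i})\neq0$ for some $i$. This is the theorem of Ioana, Peterson and Popa that a property (T) subalgebra of a corner of an amalgamated free product intertwines into one of the free factors \cite[Theorem 4.3]{IPP} (see also \cite[Section 2]{Ioana}), applied to matrix algebras over $B$. Moreover, this $B_i$ is not the algebra of a free group, since $P$ embeds in no amplification of such an algebra \cite{CJ}.

Write $C_l=P_l'\cap F$, and use square brackets for closed spans. We show by induction on the construction of $F$ that
\begin{equation}\label{inv}
\Fin\big({}_{P_l}L^2(F)_{P_{l'}}\big)=\begin{cases}[C_lP_l]&\text{if } l=l',\\ 0&\text{if } l\neq l'.\end{cases}
\end{equation}
This holds in $K$, because all double cosets $\Lambda_lg\Lambda_{l'}$, apart from $\Lambda_l$ itself when $l=l'$, are free $\Lambda_l\times\Lambda_{l'}$-orbits. For the same reason it holds in $L(H)$ for the two indices concerned, with commutants $L\langle a\rangle$ and $L\langle b\rangle$. It clearly passes to direct sums.

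All other operations are composed of attachments. In each of them, $B$ is the free product of the algebra of a (possibly trivial) free group and at most two of the $P_l$. Call these indices $l$ \emph{involved}. We claim that
\[
\Fin\big({}_{P_l}L^2(Ff)_B\big)=\begin{cases}[C_lB]&\text{if $l$ is involved},\\0&\text{otherwise}.\end{cases}
\]
The right side is contained in the left. By \eqref{inv}, its orthogonal complement has no finite part over any involved $P_{l'}$. So it has none over $B$ by the second fact, and the claim follows. Likewise $\Fin({}_{P_l}L^2(Q)_B)=[(P_l'\cap Q)B]$ for involved $l$. This is obvious in case (c), and the argument just given proves it for $Q=L(H)$.

If $l$ is not involved, the first fact shows that the bimodules \eqref{words} have no finite part over any $P_{l'}$. So \eqref{inv} persists and $C_l$ does not change.

Suppose that $l$ is involved, and put $\widetilde C=C_l\vee(P_l'\cap Q)$. Since $P_l'\cap B=\C$, each of $L^2(Ff)$, $Q^\circ$ and $F^\circ$ is the direct sum of a bimodule with no finite part and a bimodule $\VV\otimes L^2(B)$, where the multiplicity space $\VV$ is spanned by elements of $\widetilde C$. Apply this to the factors of \eqref{words} from left to right, using the first fact at each step. Up to a summand with no finite part over $P_{l'}$, the bimodule \eqref{words} is then $\VV\otimes L^2(fF)$, where $\VV$ is again spanned by elements of $\widetilde C$. Hence the finite part of ${}_{P_l}L^2(F')_{P_{l'}}$ is $[\widetilde CP_l]$ if $l=l'$, and is zero otherwise. Central vectors belong to the finite part and $P_l$ is a factor, so $P_l'\cap F'=\widetilde C$. This proves \eqref{inv} for $F'$.

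We have also seen how the commutants grow. That of $P_{[j,s]}$ acquires only the copies of $L(\Z)$ from (c), which commute with $L(S_{j,s})$. That of $P_{\nu,\sigma}$ acquires only the elements $v_\sigma$.
\end{proof}

\section{Reading a Certificate}

We next show that an approximate solution of the relations satisfied by a certificate recovers its content, up to unitary conjugacy. For $x=(x_\sigma)_{\sigma\in\Sigma_j}$ and distinct $i,i'\in J_j$, write
\[
o_{ii'}(x)=\tau\big(x_i\,h\,x_{i'}\,x_{i,i',1}^*\,x_{i,i',0}^*\big).
\]

\begin{lemma}\label{one}
Let $v$ be a certificate with support $f$. Work in $fFf$, and let $x_\sigma\in Zf\vee v_\sigma$ be contractions.
\begin{enumerate}
\item $|o_{ii'}(x)|\le\|x_i\|_2\|x_{i'}\|_2\|x_{i,i',0}\|_2\|x_{i,i',1}\|_2$.
\item If $\re o_{ii'}(x)\geq1-\eta$ for all $i\neq i'$, then there are a unitary $z\in Zf$ and scalars $\zeta_i$ of modulus one with $\|x_i-\zeta_izv_iz^*\|_2=O(\sqrt\eta)$ for all $i\in J_j$. The implied constant is absolute.
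\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_\omega$ be the minimal projections of $Zf$ and put $\mu(\omega)=\tau(p_\omega)$. Write the orthogonal projection of $x_\sigma$ onto the span of $Zv_\sigma Z$ as $\sum\alpha_\sigma(\omega,\omega')p_\omega v_\sigma p_{\omega'}$. Let $A_\sigma$ be the operator on $L^2(\mu)$ with kernel $\alpha_\sigma$. Its Hilbert--Schmidt norm equals the $2$-norm of this projection, so it is at most $\|x_\sigma\|_2$. We claim that
\begin{equation}\label{overlap}
o_{ii'}(x)=\langle A_iA_{i'},\,A_{i,i',0}A_{i,i',1}\rangle_{\rm HS}.
\end{equation}

Put $a=v_i$, $a'=v_{i'}$, $b=v_{i,i',0}$ and $b'=v_{i,i',1}=b^{-1}aha'$. Consider words $r_0t_1r_1\cdots t_nr_n$ with letters $t_k\in\{a,a',b\}^{\pm1}$ and coefficients $r_k\in Zf\vee h$. Call such a word reduced if $\tau(r_k)=0$ whenever $t_{k+1}=t_k^{-1}$. By Lemma \ref{freeness}, reduced words with different sequences of letters are orthogonal. If the sequences agree, the inner product is the product of the inner products of the coefficients.

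It suffices to check \eqref{overlap} when the four elements are reduced words in $a$, $a'$, $b$, $b'$ respectively, with coefficients in $Zf$. Then $x_ihx_{i'}$ is reduced and has no letter $b^{\pm1}$. Substituting for $b'$ turns $x_{i,i',1}$ into a reduced word, and in the product $x_{i,i',0}x_{i,i',1}$ at most one pair of letters can cancel. So this product has a component without $b^{\pm1}$ in only two cases. In the first, both factors lie in $Zf$, and the inner product with $x_ihx_{i'}$ vanishes because $h\perp Zf$. In the second, by linearity, the factors are $p_\omega bp_{\omega'}$ and $p_{\omega'}b'p_{\omega''}$, and the component is $\mu(\omega')p_\omega aha'p_{\omega''}$. Its inner product with $x_ihx_{i'}$ is
\[
\mu(\omega)\mu(\omega')\mu(\omega'')\sum_\chi\mu(\chi)\alpha_i(\omega,\chi)\alpha_{i'}(\chi,\omega'').
\]
This proves \eqref{overlap}, and (1) follows.

Under the hypothesis of (2) we have $\|A_iA_{i'}\|_{\rm HS}\ge1-\eta$. The positive operators $A_i^*A_i$ and $A_{i'}A_{i'}^*$ have trace at most one and inner product at least $1-2\eta$. So each has an eigenvalue at least $1-2\eta$, and they are $O(\sqrt\eta)$ apart in Hilbert--Schmidt norm. Thus each $A_i$ is $O(\sqrt\eta)$-close to a rank one partial isometry, and the initial line for $i$ is $O(\sqrt\eta)$-close to the final line for every $i'\ne i$. As $|J_j|\geq3$, there is a single unit vector $\xi$ such that each $\alpha_i$ is $O(\sqrt\eta)$-close in $L^2(\mu\times\mu)$ to $\zeta_i\xi(\omega)\overline{\xi(\omega')}$, where $|\zeta_i|=1$.

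The function $\omega\mapsto\|\alpha_i(\omega,\cdot)\|_{L^2(\mu)}$ is bounded by one, since $\|p_\omega x_i\|_2^2\le\mu(\omega)$. Its norm in $L^2(\mu)$ is at least $1-\eta$, so it is $O(\sqrt\eta)$-close to the constant $1$. It is also $O(\sqrt\eta)$-close to $|\xi|$. We may therefore replace $\xi$ by a function $z$ of modulus one. Finally, $x_i$ is $O(\sqrt\eta)$-close to its projection because $\|A_i\|_{\rm HS}\geq1-\eta$.
\end{proof}

A \emph{stage} is a pair $X=(F,e)$, where $F$ is a frame and $e\in Z$ is a nonzero projection. Its algebra is $N_X=eFe$, which contains $K=Ke$. For a name $\nu$, let $s_\nu$ and $w_\nu$ be the sums of the supports and of the contents of the certificates named $\nu$. Put
\[
\delta_\nu(X)=1-\frac{\Tr(s_\nu e)}{\Tr(e)},\qquad w_\nu(X)=ew_\nu e.
\]
Thus $\delta_\nu(X)$ is the trace of the part of $N_X$ on which the name $\nu$ is missing.

\begin{prop}\label{read}
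For all $j$ and $\eps>0$ there is $\eta>0$ with the following property. Let $X$ be a stage and $\nu$ a name of type $j$. Let $x_\sigma\in P_{\nu,\sigma}'\cap N_X$ be contractions with $\re o_{ii'}(x)\geq1-\eta$ for all $i\ne i'$. Then $\delta_\nu(X)\le\eps$, and there is a unitary $z\in N_X$ such that each entry of $W_j(x)-zw_\nu(X)z^*$ has $2$-norm at most $\eps$.
\end{prop}

\begin{proof}
Let $f_t$ run over the supports of the certificates named $\nu$ for which $ef_t\ne0$. By Proposition \ref{commutant}, the $x_\sigma$ commute with each $f_t$, and Lemma \ref{one} applies to $xf_t$. Under $1-s_\nu$ the $x_\sigma$ lie in $Z$, so this part contributes nothing to $o_{ii'}(x)$. Put
\[
p_t=\Tr(ef_t)/\Tr(f_t),\qquad \pi_t=\Tr(ef_t)/\Tr(e),
\]
and let $o^t_{ii'}$ be the value of $o_{ii'}(xf_t)$ in $f_tFf_t$. Then
\[
\sum_t\pi_t\,\frac{\re o_{ii'}^t}{p_t}\geq1-\eta,\qquad |o^t_{ii'}|\le p_t^2,
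\]
the second inequality by Lemma \ref{one}(1). Hence $\delta_\nu(X)=1-\sum\pi_t\le\eta$.

By Markov's inequality, outside a set of $t$ of total weight at most $|J_j|^2\sqrt\eta$, we have $\re o_{ii'}^t/p_t\geq1-\sqrt\eta$ for all $i\ne i'$. For such $t$ we get $p_t\geq1-\sqrt\eta$ and $\re o_{ii'}^t\geq1-2\sqrt\eta$. Since $W_j$ ignores phases, Lemma \ref{one}(2) gives a unitary $z_t\in Zf_t$ such that $W_j(x)f_t$ is $O(\eta^{1/4})$-close to $z_tw_\nu z_t^*$ in $f_tFf_t$. Compress by $e$ and sum over these $t$. The unitary $z\in Ze$ which equals $z_te$ on these blocks and $1$ elsewhere is as required, for $\eta$ small.
\end{proof}

\section{Forcing with Stages}

An \emph{extension} of a stage $X=(F,e)$ is a stage $X_1=(F_1,e_1)$ together with an injective normal $*$-homomorphism $\iota:F\to F_1$, not necessarily unital, such that
\begin{itemize}
\item $\iota$ multiplies the trace by a constant, $\iota(Z)\subseteq Z_1$, and $\iota(e)=e_1$;
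\item $\iota(k)=k\iota(1)$ for $k\in K$;
\item for each name $\nu$ used in $F$, the elements $\iota(s_\nu)$ and $\iota(w_\nu)$ are the compressions by $\iota(1)$ of the corresponding elements of $F_1$.
\end{itemize}
Extensions compose. Each gives a unital trace-preserving embedding $N_X\to N_{X_1}$ over $K$, which we treat as an inclusion. For the names used in $F$, we have $\delta_\nu(X_1)=\delta_\nu(X)$ and $w_\nu(X_1)=w_\nu(X)$.

Let $\K$ be a class of stages. For $X\in\K$, a normal formula $\varphi$ and contractions $x$ in $N_X$, define $\varphi^\K(X;x)$ by recursion. If $\varphi$ is quantifier-free, this is its value in $N_X$. If $\varphi=\inf_y\theta$, where $y$ is the whole first block, then
\[
\varphi^\K(X;x)=\inf\{\theta^\K(X_1;x,y):X_1\in\K\text{ extends }X,\ y\text{ in }N_{X_1}\}.
\]
The definition for $\sup$ is the same with a supremum. When $X$ is extended within $\K$, the value of a formula beginning with $\sup$ can only decrease, and that of a formula beginning with $\inf$ can only increase.

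For two stages $X=(F,e)$, $X'=(F,e')$ with the same frame, and tuples $x$, $x'$ in their algebras, put
\[
\rho(X,x;X',x')=\frac{\Tr|e-e'|+\sum_i\Tr|x_i-x_i'|}{\min(\Tr e,\Tr e')}.
\]
For a quantifier-free normal formula $\theta$, there is $C_\theta\geq20$ such that its values at $x$ in $N_X$ and at $x'$ in $N_{X'}$ always differ by at most $C_\theta\rho(X,x;X',x')$. If $\varphi$ is $\inf_y\theta$ or $\sup_y\theta$, and $\theta$ has $n$ free variables, put $C_\varphi=40(n+1)C_\theta$. These constants do not depend on any class of stages. Fix an increasing sequence $(L_j)$ with
\[
L_j\geq100\,j\,(k_j+1)\,C_{\varphi_j}.
\]

Let $\K_0$ be the class of all stages. Abbreviating $\varphi^{\K_j}$ to $\varphi^j$, let $\K_j$ consist of those $X\in\K_{j-1}$ such that
\begin{equation}\label{legal}
\varphi_j^{j-1}\big(X;w_\nu(X)\big)\le L_j\,\delta_\nu(X)
\end{equation}
for every name $\nu$ of type $j$ used in $X$. Let $\K_\infty=\bigcap_j\K_j$. Condition \eqref{legal} is automatic when $\delta_\nu(X)\geq1/L_j$. Since $\varphi_j$ begins with $\sup$, we also have:
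\begin{itemize}
\item[$(*)$] if $X\in\K_j$ and $X_1\in\K_{j-1}$ extends $X$, then \eqref{legal} holds in $X_1$ for the names used in $X$.
\end{itemize}
In particular, an extension that uses no new names remains in each $\K_j$ containing $X$.

The following construction, which we call \emph{dilution}, makes all new certificates incomplete. Let $X=(F,e)$ and $X'=(F,e')$ be stages, and let $X_1=(F_1,e_1)$ extend $X$ by a map $\iota$. Rescale so that $\iota$ preserves the trace. For $0<\beta\le1$, give $F_2=F_1\oplus F$ the trace $\Tr_1\oplus\beta\Tr$, and put
\[
Y=(F_2,e_1\oplus0),\qquad Y'=(F_2,\iota(e')\oplus e').
\]
Then $Y$ extends $X_1$ by $a\mapsto a\oplus0$, and $Y'$ extends $X'$ by $a\mapsto\iota(a)\oplus a$.

Suppose that $10\rho(X,x;X',x')\le\beta$. The projections of $Y$ and $Y'$ then differ by at most $2\beta\min(\Tr e,\Tr e')$ in trace norm. Consequently, if $y$ is a tuple of contractions in $N_{X_1}$ and $y'$ is the compression of $y\oplus 0$ to $N_{Y'}$, then
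\begin{equation}\label{close}
\rho(Y,x,y;Y',x',y')\le4(n+1)\beta,
\end{equation}
where $n$ is the length of $(x,y)$.

\begin{lemma}\label{dilute}
Let $0\le j<\infty$, and let $X,X'\in\K_j$ have the same frame.
\begin{enumerate}
\item If $X_1\in\K_j$ extends $X$ and $10\rho(X;X')\le\beta$, then $Y,Y'\in\K_j$.
\item For every normal formula $\varphi$,
\[
|\varphi^j(X;x)-\varphi^j(X';x')|\le C_\varphi\,\rho(X,x;X',x').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Statement (1) is trivial for $j=0$. Let $j\geq1$, so that $Y,Y'\in\K_{j-1}$. By $(*)$, we have $Y\in\K_j$, and $Y'$ satisfies \eqref{legal} for the names used in $F$. Let $\nu$ be any other name of type $j$ used in $F_2$. Put $s=1-\delta_\nu(Y)$ and $s'=1-\delta_\nu(Y')$. As $\nu$ does not occur in the second summand,
\[
s'\le\frac{s+2\rho(X;X')}{1+\beta}\le\frac{s+\beta/5}{1+\beta}.
\]
If $s\le1/2$, then $s'\le1/2$ and \eqref{legal} is automatic. Otherwise $s-s'\geq\beta/7$. So, in passing from $Y$ to $Y'$, the right side of \eqref{legal} grows by at least $L_j\beta/7$. The tuples $w_\nu(Y)$ and $w_\nu(Y')$ are compressions of the same tuple. By (2) for $j-1$, the left side therefore changes by at most $4(k_j+1)C_{\varphi_j}\beta\le L_j\beta/7$. This proves (1).

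We deduce (2) by induction on $\varphi$. Put $\beta=10\rho(X,x;X',x')$. Since $C_\varphi\geq20$, we may assume $0<\beta\le1$. Suppose $\varphi=\inf_y\theta$. Given $X_1\in\K_j$ extending $X$ and $y$ in $N_{X_1}$, form $Y,Y'\in\K_j$ and $y'$. The formula $\theta$ is quantifier-free or begins with $\sup$, so \eqref{close} gives
\begin{align*}
\varphi^j(X';x')&\le\theta^j(Y';x',y')\le\theta^j(Y;x,y)+4(n+1)C_\theta\beta\\
&\le\theta^j(X_1;x,y)+C_\varphi\,\rho(X,x;X',x').
\end{align*}
Take the infimum over $X_1$ and $y$, and then exchange $X$ and $X'$. For $\sup$, reverse the inequalities and the signs of the error terms.
\end{proof}

It follows that $\varphi_j$ barely notices the restrictions on names of type $j$ or higher.

\begin{lemma}\label{compare}
For $X\in\K_\infty$ and $x$ in $N_X$, we have
\[
|\varphi_j^\infty(X;x)-\varphi_j^{j-1}(X;x)|\le1/j.
\]
\end{lemma}

\begin{proof}
Put $\beta=2/L_j$. We show by induction that $|\varphi^\infty-\varphi^{j-1}|\le C_\varphi\beta$ on $\K_\infty$ for every normal $\varphi$. By symmetry, it is enough to treat $\varphi=\inf_y\theta$. Since $\K_\infty\subseteq\K_{j-1}$, we have $\varphi^{j-1}\le\varphi^\infty+C_\theta\beta$.

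Conversely, let $X_1\in\K_{j-1}$ extend $X$, and let $y$ be in $N_{X_1}$. Dilute with $X'=X$. By Lemma \ref{dilute}, $Y,Y'\in\K_{j-1}$. Every name not used in $X$ has
\[
\delta_\nu(Y')\geq\frac{\beta}{1+\beta}\geq\frac1{L_j}\geq\frac1{L_i}\qquad(i\geq j).
\]
Together with $(*)$, this shows successively that $Y'\in\K_i$ for all $i\geq j$. So $Y'\in\K_\infty$. By the inductive hypothesis, Lemma \ref{dilute}(2) and \eqref{close},
\begin{align*}
\varphi^\infty(X;x)&\le\theta^\infty(Y';x,y')\le\theta^{j-1}(Y';x,y')+C_\theta\beta\\
&\le\theta^{j-1}(Y;x,y)+C_\varphi\beta\le\theta^{j-1}(X_1;x,y)+C_\varphi\beta.
\end{align*}
Now take the infimum over $X_1$ and $y$.
\end{proof}

\section{Companions}

Fix a separable tracial von Neumann algebra $A$. We build a chain of extensions $X_0,X_1,\dots$ in $\K_\infty$. The first stage $X_0$ is obtained from $(K,1)$ by attaching $A$ along $\C$. Write $X_t=(F_t,e_t)$ and $N_t=N_{X_t}$. As each $N_t$ appears, choose countable $\|\cdot\|_2$-dense sets of its contractions and of its unitaries. We arrange that each of the following countably many tasks is attended to at infinitely many steps $t$.
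\begin{enumerate}
\item[(T1)] Given a formula $\varphi=\inf_y\theta$ or $\sup_y\theta$ obtained from some $\varphi_j$ by deleting zero or more initial blocks, a tuple $x$ of chosen contractions, and a rational $\eps>0$: choose $X_{t+1}$ and $y$ in $N_{t+1}$ with $\theta^\infty(X_{t+1};x,y)$ within $\eps$ of $\varphi^\infty(X_t;x)$.
\item[(T2)] Given a group $S$, either trivial or one of the $S_{j,s}$: attach $L(S)\bar\otimes L(\Z)$ along $L(S)e_t$.
\item[(T3)] Pass diagonally to $(F_t\oplus F_t,e_t\oplus e_t)$.
\item[(T4)] Given $j$ and a $4k_j$-tuple $u$ of chosen unitaries: if $\varphi_j^{j-1}(X_t;V_j(u))\le0$, add a certificate with a new name of type $j$, support $e_t$ and content $V_j(u)$.
\end{enumerate}
Tasks (T2) and (T3) use no new names, so they stay within $\K_\infty$. So does (T4). Indeed, the new stage is in $\K_{j-1}$ by $(*)$, it satisfies \eqref{legal} for the new name because $\varphi_j^{j-1}$ can only decrease, and $(*)$ takes care of all the other names.

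Let $M$ be the tracial inductive limit of the $N_t$. It is separable and contains $A$ and $K$. If $x\in N_t$ and $q$ is the Haar unitary added by (T2) at step $t$, then
\begin{equation}\label{fresh}
\|[x,q]\|_2=\sqrt2\,\|x-E_{L(S)}(x)\|_2.
\end{equation}
Taking $S$ trivial, we see that $M$ is a II$_1$ factor. Task (T3) provides projections of trace $1/2$ commuting with $N_t$, so $M$ has property Gamma.

\begin{lemma}\label{truth}
For $x$ in $N_t$, the sequence $\varphi_j^\infty(X_r;x)$, $r\geq t$, decreases to $\varphi_j^M(x)$.
\end{lemma}

\begin{proof}
We show by induction that $\varphi^M(x)=\lim_r\varphi^\infty(X_r;x)$ for the formulas in (T1). Both sides are uniformly continuous in $x$, so we may assume that $x$ consists of chosen contractions. Let $\varphi=\inf_y\theta$; the other case is symmetric. For $y$ in $\bigcup_rN_r$,
\[
\theta^M(x,y)=\lim_r\theta^\infty(X_r;x,y)\geq\lim_r\varphi^\infty(X_r;x).
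\]
By density, $\varphi^M(x)$ is at least this limit. On the other hand, if $y$ is chosen by (T1) at step $r$, then
\[
\varphi^M(x)\le\theta^M(x,y)\le\theta^\infty(X_{r+1};x,y)\le\varphi^\infty(X_r;x)+\eps.\qedhere
\]
\end{proof}

Let $\Delta_{j,s}(x)$ be the formula \eqref{Delta} with the six generators of $\Lambda_{[j,s]}$ as parameters.

\begin{lemma}\label{bicomm}
For a contraction $x\in M$, we have $\Delta_{j,s}(x)\geq\|x-E_{L(S_{j,s})}(x)\|_2$. If $x\in L(S_{j,s})$, then $\Delta_{j,s}(x)=0$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{fresh}. For the second statement, let $q\in N_t$ be a contraction and let $z_1,\dots,z_6$ be the parameters. By the choice of $\kappa$, $q$ is within $\kappa\sum_i\|[z_i,q]\|_2$ of $P_{[j,s]}'\cap N_t$. This algebra commutes with $x$ by Proposition \ref{commutant}, so $\|[x,q]\|_2\le2\kappa\sum_i\|[z_i,q]\|_2$.
\end{proof}

Fix $j$ and put $d=d_j$. Consider variables $y=(y_1,\dots,y_d)$ and $v=(v_\sigma)_{\sigma\in\Sigma_j}$. Let $y_0$ be the term $y_1h\cdots y_dh$. For $1\le s\le d$, let $\sigma(s)$ be the index such that $g_{\nu,s}\in\Lambda_{\nu,\sigma(s)}$. Define
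\begin{align*}
\Err_j(y,v)={}&\sum_{s=0}^d\Delta_{j,s}(y_s)+(1-\|y_0\|_2)\\
&+\sum_{s=1}^d\|[y_s,v_{\sigma(s)}]\|_2+\sum_{i\neq i'}\big(1-\re o_{ii'}(v)\big).
\end{align*}
This is a universal formula with finitely many parameters from $K$, and each of its summands is nonnegative.

\begin{prop}\label{cert}
The following hold in $M$.
\begin{enumerate}
\item If $\varphi_j(x)<-1/j$, then $x$ is a limit of tuples $W_j(v)$ such that $\Err_j(y,v)=0$ for some $y$.
\item There is $\eta>0$ such that $\Err_j(y,v)<\eta$ implies $\varphi_j(W_j(v))\le2/j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Approximate $x$ by $V_j(u)$, where $u$ consists of chosen unitaries and $\varphi_j(V_j(u))<-1/j$. By Lemmas \ref{truth} and \ref{compare}, $\varphi_j^{j-1}(X_t;V_j(u))\le0$ for large $t$. So (T4) adds a certificate $v$ with content $V_j(u)$ and some name $\nu$. Take $y_s=g_{\nu,s}$. Then $\Err_j(y,v)=0$, by Lemma \ref{bicomm} and the defining relations of a certificate.

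(2) In this paragraph, \emph{close} means within an error that tends to zero with $\eta$, for fixed $j$. By Lemmas \ref{bicomm} and \ref{names}, there is a name $\nu$ such that each $y_s$, $s\geq1$, is close to $g_{\nu,s}$ up to a phase. Hence each $v_\sigma$ almost commutes with the generators of $\Lambda_{\nu,\sigma}$. Project $v_\sigma$ to $N_t$ for a large $t$, and then to $P_{\nu,\sigma}'\cap N_t$. By property (T), the resulting contractions are close to the $v_\sigma$. Proposition \ref{read} now shows that $\delta_\nu(X_t)$ is close to zero, so that $\nu$ is used in $X_t$, and that $W_j(v)$ is close to a unitary conjugate of $w=w_\nu(X_t)$. By Lemmas \ref{truth} and \ref{compare} and by \eqref{legal},
\[
\varphi_j^M(w)\le\varphi_j^\infty(X_t;w)\le\varphi_j^{j-1}(X_t;w)+\frac1j\le L_j\delta_\nu(X_t)+\frac1j.
\]
Since $\varphi_j$ is uniformly continuous and invariant under unitary conjugation, (2) follows.
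\end{proof}

Our main theorem is now a short step away.

\begin{thm}\label{main}
Every separable tracial von Neumann algebra embeds in a separable II$_1$ factor $M$ with property Gamma that has an element $c$ with the following properties.
\begin{enumerate}
\item In $(M,c)$, every formula is a uniform limit of $\exists\forall$-formulas.
\item The expansion of $(M,c)$ by a predicate for the formula $\Delta$ has a model-complete theory.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be as above. Let $\varphi(x_1,\dots,x_k)$ be an $\la$-formula. We may assume that it takes values in $[0,1/2]$. Given $0<\eps<1/10$, choose $j>1/\eps$ such that $\varphi_j(x_0,x)$ is uniformly within $\eps$ of $\varphi(x)-|\tau(x_0)|$. Write $W_j=(W^0,\dots,W^k)$, and for $R>0$ put
\[
\psi(x)=\inf_{y,v}\Big(|\tau(W^0(v))|+R\Big[\Err_j(y,v)+\sum_{i=1}^k\|x_i-W^i(v)\|_2\Big]\Big).
\]
For the scalar $x_0=\varphi(x)+3\eps$, we have $\varphi_j(x_0,x)\le-2\eps$. So Proposition \ref{cert}(1) gives $\psi(x)\le\varphi(x)+3\eps$.

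For the other direction, fix $y$ and $v$. If the square bracket is at least $1/R$, the expression under the infimum is at least $1\geq\varphi(x)$. Suppose that it is less than $1/R$. If $R$ is large enough, Proposition \ref{cert}(2) gives
\[
\varphi(W^1(v),\dots,W^k(v))\le|\tau(W^0(v))|+3\eps,
\]
and uniform continuity gives $\varphi(x)\le|\tau(W^0(v))|+4\eps$. Thus $|\varphi-\psi|\le4\eps$ on $M$.

The formula $\psi$ is $\exists\forall$, and it is existential if $\Delta$ is counted as atomic. Its parameters lie in $K$. A separable II$_1$ factor with property Gamma is generated by a single element $c$ \cite{GePopa}. By Kaplansky's density theorem, the parameters can be replaced by $*$-polynomials in $c$ at the cost of an arbitrarily small uniform error. Finally, a formula involving $c$ and $\Delta$ comes from an $\la$-formula by substituting $c$ for a variable. This proves (1). It also shows that every formula of the expansion in (2) is a uniform limit of existential formulas, which is model-completeness.
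\end{proof}

The constant can be traded for two more blocks of quantifiers.

\begin{cor}\label{free}
For $M$ as in Theorem \ref{main}, every $\la$-formula is, modulo $\Th(M)$, a uniform limit of $\exists\forall\exists\forall$-formulas without parameters. Moreover, $\Th(M)$ is axiomatized by $\exists\forall\exists\forall$-sentences.
\end{cor}

\begin{proof}
Let $T'$ be the $\forall\exists\forall$-theory of $(M,c)$. If $\chi$ is $\forall\exists$ and $\psi$ is $\exists\forall$, then $\sup_x|\chi-\psi|$ is $\forall\exists\forall$. Hence, modulo $T'$, every $\forall\exists$-formula is a uniform limit of $\exists\forall$-formulas. By induction on the number of blocks, so is every formula. Since $T'$ determines the values of the $\exists\forall$-sentences, it axiomatizes $\Th(M,c)$.

Given $\varphi(x)$ and $\eps>0$, choose an $\exists\forall$-formula $\psi$ with $\sup_x|\varphi(x)-\psi(x,c)|<\eps$ in $M$. By compactness, there are $\eta>0$ and a nonnegative $\forall\exists\forall$-formula $\gamma(z)$ such that $\gamma^M(c)=0$ and $\gamma(z)<\eta$ implies $\sup_x|\varphi(x)-\psi(x,z)|<\eps$. For large $R$, the $\exists\forall\exists\forall$-formula $\inf_z(\psi(x,z)+R\gamma(z))$ is within $\eps$ of $\varphi$ in $M$. By compactness again, the conditions $\inf_z\gamma(z)=0$, for all nonnegative $\forall\exists\forall$-formulas $\gamma$ vanishing at $c$, axiomatize $\Th(M)$.
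\end{proof}

\begin{cor}\label{companion}
$T_0$ has a companion which is a complete theory of II$_1$ factors and modulo which every formula is a uniform limit of $\exists\forall\exists\forall$-formulas.
\end{cor}

\begin{proof}
Take for $A$ a separable \emph{locally universal} II$_1$ factor, that is, one whose ultrapowers contain all tracial von Neumann algebras. Such a factor exists by \cite{FHS3}. Then $M$ is locally universal too, so $\Th(M)$ is a companion of $T_0$.
\end{proof}

We finish by showing that the prefix in Theorem \ref{main}(1) cannot be shortened. The proof is a version, with parameters, of the direct sum argument of \cite{FJP}.

\begin{prop}\label{sharp}
Let $M$ be a separable II$_1$ factor with property Gamma. Then $\Delta$ is not a uniform limit on $M$ of existential formulas with parameters from $M$. In particular, no expansion of $M$ by constants is model-complete.
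\end{prop}

\begin{proof}
Suppose that $\inf_y\theta(x,z,y,c)$ is within $1/10$ of $\Delta(x;z)$, where $\theta$ is quantifier-free and $c$ is a tuple from $M$. The group $\Lambda$ has irreducible unitary representations of arbitrarily large finite dimension $d$. Let $z$ be the image of its generators in $M_d(\C)\subseteq M$ under one of them. Take pairwise orthogonal unitaries $u_1,\dots,u_d\in M_d(\C)$. As in Lemma \ref{bicomm}, $\Delta(u_i;z)=0$. Choose $y_i$ with $\theta(u_i,z,y_i,c)<2/10$.

The formula $\theta$ is a continuous function of finitely many moments. If $d$ is large, these moments nearly agree for two indices, say $1$ and $2$. Property Gamma gives a projection $p\in M'\cap M^{\mathcal U}$ of trace $1/2$, for a nonprincipal ultrafilter $\mathcal U$. Put $u=pu_1+(1-p)u_2$ and $y=py_1+(1-p)y_2$. The moments of $(u,z,y,c)$ are the averages of those for the two indices. So we may assume $\theta(u,z,y,c)<3/10$, and then $\Delta(u;z)\le4/10$ in $M^{\mathcal U}$. But the II$_1$ factor $M_d(\C)'\cap M^{\mathcal U}$ contains a unitary $q$ exchanging $p$ and $1-p$. Thus $\Delta(u;z)\geq\|[u,q]\|_2=\sqrt2$, a contradiction.
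\end{proof}

\section{Concluding Remarks}

Let $n$ be the least number such that, modulo some companion of $T_0$, every formula is a uniform limit of prenex formulas with $n$ blocks of quantifiers, the first being existential. The theorem of \cite{GHS} says that $n>1$, and Corollary \ref{companion} says that $n$ exists and is at most $4$. We do not know its exact value. In particular, we do not know whether the constant can be removed from Theorem \ref{main}(1). Our proof needs it, since the trace of the projection on which a certificate is missing is measured against a specified copy of $K$.

Farah's conjecture remains open. By Proposition \ref{sharp}, a counterexample cannot have property Gamma, even if constants are allowed. Dilution relies on direct sums, which is also how property Gamma enters our construction, so a counterexample would seem to require a different way of hiding certificates from coarse formulas. It would also be interesting to know whether an existentially closed II$_1$ factor can have bounded quantifier complexity.

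\end{document}
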